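\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfh}{\mathsf h}
\newcommand{\sfd}{\mathsf d}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fR}{\mathfrak R}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\Na}{N_{\mathrm a}}
\newcommand{\Ns}{N_{\mathrm s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gelu}{\mathrm{GELU}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\quad}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\newtheorem{As}[Th]{Assumption}

\title{Minimax rates for implicit score matching\\ on noisy low-dimensional data}
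\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider estimation of the score function and its derivatives from $n$ copies of $g^*(U)+\sigma\xi$, where $g^*:[0,1]^d\to\R^D$ is $\beta$-H\"older, $U$ is uniform and $\xi$ is standard Gaussian. Yakovlev, Markovich and Puchkin proved that implicit score matching has squared error $n^{-2\beta/(2\beta+d)+o(1)}$ in this model. We improve this to $n^{-1+o(1)}$ and find the minimax rate. For fixed $D\ge D_0(d,\beta)$ and all noise levels, the rate for the $k$-th derivative of the score is
\[
\sigma^{-2k-2}\min\Big\{1,\ (n\sigma^{d/\beta})^{-2\beta/(2\beta+d)},\ (n\sigma^{d/(\beta\wedge1)})^{-1}\Big\}
\]
up to logarithms, and implicit score matching attains it. We also determine the cost of a growing ambient dimension, with the sharp constant in the exponent. For fixed $\sigma$ and $\sqrt{\log n}\ll D\le n^{o(1)}$, the minimax risk equals
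\[
n^{-1}\exp\Big\{(1+o(1))\sqrt{(d/\beta)\,\log n\,\log\big(D/\sqrt{\log n}\big)}\Big\},
\]
and it is attained by implicit score matching over GELU networks.
\end{abstract}

\section{Introduction}

Let $Y_1,\dots,Y_n\in\R^D$ be independent observations with density $\sfp^*$. Our goal is to recover the score $s^*=\nabla\log\sfp^*$ together with its derivatives. The score drives diffusion samplers, and its Jacobian matrix enters the analysis of their deterministic versions \citep{li24}. The two standard estimation methods are implicit \citep{hyv05} and denoising \citep{vin11} score matching.

\citet{ymp25} studied both methods in the model of \citet{yp25}, where a $\beta$-H\"older image of a $d$-dimensional uniform vector is observed in Gaussian noise of level $\sigma\ge\smin$. Put $P=\binom{d+\lfloor\beta\rfloor}{d}$. Their main result (Theorem 3.5) states that, for large $n$, implicit score matching over a class of GELU networks has squared error at most
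\begin{equation}\label{eq:old}
\sigma^{-8}\big(n\smin^{52+4P}\big)^{-\frac{2\beta}{2\beta+d}}\,
\big(D\log n\log\smin^{-2}\big)^{O\left(\sqrt{\log n}+\sqrt{\log\smin^{-2}}\right)}.
\end{equation}
They obtain a similar bound for the Jacobian matrix, but no lower bound.

In a fixed dimension, other results suggest that \eqref{eq:old} can be improved. The nonparametric maximum likelihood estimator (NPMLE) of a Gaussian mixture gives a nearly parametric rate for the score \citep{jz09}, and it adapts to the covering number of the support of the mixing measure \citep{sg20}. Recent work on sharp rates in this setting includes \citet{cw26}, \citet{hm26} and \citet{wl26}. \citet{ghosh25} proved that implicit score matching over mixtures is nearly parametric as well. In our normalization their univariate bound is $\sigma^{-8}n^{-1}\log^4n$, and the latest version of their paper has a multivariate extension. Bounds for kernel estimators and their neural counterparts \citep{wwy24,fl25} have the ambient dimension in the exponent of $1/\sigma$. For the generator model, \citet{chae23} derived Hellinger rates of a sieve likelihood method. \citet{bonis26} analysed score matching under derivative constraints for smooth densities on a torus or a manifold. These results leave the following question open.

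\begin{quote}
\emph{\textbf{Q1}: What is the minimax rate, jointly in $n$ and $\sigma$, for the score and its derivatives in the generator model? Does implicit score matching attain it?}
\end{quote}

The entropy bounds behind the nearly parametric rates contain factors such as $(\log n)^{D}$. They are vacuous already for $D\asymp\log n$, where \eqref{eq:old} is still informative. So the slower exponent in \eqref{eq:old} might be the price of a mild dependence on $D$.

\begin{quote}
\emph{\textbf{Q2}: How fast can the score be estimated when the ambient dimension grows with the sample size?}
\end{quote}

\head{Our contribution.} We answer both questions under the assumptions of \citet{ymp25}.
\begin{enumerate}
\item We prove a risk bound for implicit score matching that holds for every sample size and for derivatives of every order (Theorem~\ref{th:ism}). For fixed $\smin$ and $D=n^{o(1)}$ it is $n^{-1+o(1)}$. It carries over to denoising score matching (Theorem~\ref{th:dsm}).
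\item We prove minimax lower bounds (Theorem~\ref{th:lower}). For fixed $D$ they match the upper bound up to logarithms at all noise levels.
\item For fixed noise and growing $D$ we find the asymptotics of the logarithm of $n$ times the minimax risk (Corollary~\ref{cor}). Its form changes at $D\asymp\sqrt{\log n}$. In particular, no estimator has risk $(D\log n)^{O(1)}/n$ for all $D$.
\item The main new tool is a multiscale approximation of $\sfp^*$ by a Gaussian mixture with few components (Lemma~\ref{lem:approx}).
\end{enumerate}

\head{Paper structure.} Section~\ref{sec:prelim} recalls the definitions, Section~\ref{sec:results} states the results, and Section~\ref{sec:proof} proves Theorem~\ref{th:ism}. The remaining proofs are in the appendices.

\head{Notation.} The letters $c,C$ denote positive constants that may change from line to line. They depend only on $d$, $\beta$, the H\"older radius $H$ and the order $k$ of the derivative being estimated. We write $\wedge$ and $\vee$ for minimum and maximum, and $x_+=x\vee0$.

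\section{Preliminaries and notations}\label{sec:prelim}

\head{Norms.} The symbol $\|\cdot\|$ is the Euclidean norm of a vector or the Frobenius norm of a tensor, and $\nabla^kf$ is the tensor of $k$-th derivatives of $f$. For densities $\sfp,q$ we set $\|f\|_{\sfp}^2=\int\|f\|^2\sfp$ and $\sfh^2(\sfp,q)=\int(\sqrt\sfp-\sqrt q)^2$. For a random variable, $\|X\|_r=(\E|X|^r)^{1/r}$. The density of $\mathcal N(0,\tau^2I)$ is $\phi_\tau$, and $\phi=\phi_1$.

\head{Smoothness classes.} Let $\lfloor\beta\rfloor$ be the largest integer smaller than $\beta$. A map belongs to $\mathcal H^\beta([0,1]^d,\R^D,H)$ if, in each coordinate, its derivatives of order at most $\lfloor\beta\rfloor$ are bounded by $H$, and those of order $\lfloor\beta\rfloor$ are $(\beta-\lfloor\beta\rfloor)$-H\"older with constant $H$ for the sup-distance.

\head{Neural networks.} Let $\gelu(x)=x\Phi(x)$, where $\Phi$ is the standard normal distribution function. We denote by $\mathsf{NN}(L,S,B)$ the set of feedforward GELU networks $\R^D\to\R^D$ with depth at most $L$, width at most $S$, and at most $S$ non-zero weights and biases, all in $[-B,B]$.

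\head{Implicit score matching.} The loss is $\ell(s,y)=\frac12\|s(y)\|^2+\operatorname{div}s(y)$. If $s$ and $\nabla s$ are bounded and $\sfp^*$ is a Gaussian mixture, integration by parts shows that
\begin{equation}\label{eq:ibp}
\E\,\ell(s,Y_1)=\tfrac12\|s-s^*\|_{\sfp^*}^2-\tfrac12\|s^*\|_{\sfp^*}^2 .
\end{equation}

\head{Denoising score matching.} For $t>0$ let $m_t=e^{-t}$, $\sigma_t^2=1-e^{-2t}$ and $X_t=m_tX_0+\sigma_t\xi$, where $X_0\sim\sfp^*$ and $\xi\sim\mathcal N(0,I_D)$ are independent. Let $\sfp_t^*$ and $s_t^*$ be the density and the score of $X_t$. The loss is $\ell_t(s,x)=\E\|s(m_tx+\sigma_t\xi)+\xi/\sigma_t\|^2$.

\section{Results}\label{sec:results}

The following condition combines Assumptions 3.1 and 3.4 of \citet{ymp25}.

\begin{As}\label{as}
The observations are independent copies of $g^*(U)+\sigma\xi$, where $U$ is uniform on $[0,1]^d$ and independent of $\xi\sim\mathcal N(0,I_D)$. The unknown map $g^*\in\mathcal H^\beta([0,1]^d,\R^D,H)$ satisfies $\sup\|g^*\|\le1$. The unknown $\sigma$ lies in $[\smin,1)$, where $\smin>0$ is known.
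\end{As}

Throughout the paper,
\[
\gamma=d/\beta,\qquad \lambda=\log n,\qquad \Lambda=20D\log(enD/\smin).
\]
Thus $\Lambda^C$ is polynomial in $D$ and polylogarithmic in $n/\smin$. The rates are expressed through effective numbers of parameters. Given a noise level $\varsigma\in[\smin,\sigma]$, put
\[
N_0=\varsigma^{-d/\beta},\qquad N_1=\varsigma^{-d/(\beta\wedge1)},\qquad A=\log(N_1/N_0),\qquad T=\big(\log(n/N_0)\big)_+,
\]
and, for $b\ge1$,
\[
\Ns=\Big(\frac n{\varsigma^2}\Big)^{\frac d{2\beta+d}},\qquad
\Na(b)=N_0\exp\sqrt{A^2+\gamma T\log b},\qquad
N(b)=n\wedge\Ns\wedge\Na(b).
\]
The term $\Ns$ comes from the smoothness of $g^*$ alone, while $\Na$ also uses the analyticity of the Gaussian kernel. Note that $N_1=\Na(1)\le\Na(b)\le N_1\exp\sqrt{\gamma\lambda\log b}$.

\subsection{Approximation of $\sfp^*$ by mixtures with few components}

Let $\cQ_K$ be the set of densities
\[
q(y)=\sum_{j=1}^Kw_j\int_{[0,1]^d}\phi_\tau\big(y-\pi_j(u)\big)\,\dd u,
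\]
where $w$ is a probability vector, $\tau\in[\smin,1]$, and the $\pi_j:[0,1]^d\to\R^D$ are polynomial maps of degree at most $\lfloor\beta\rfloor$ with $\sup\|\pi_j\|\le2$. Taking the $\pi_j$ constant gives the set $\cQ_K^0$ of ordinary $K$-component Gaussian mixtures.

\begin{Lem}\label{lem:approx}
Let Assumption~\ref{as} hold, and let $\varsigma\in[\smin,\sigma]$, $n\ge N_0$ and $b\ge1+1/\Lambda$. There is $C_1=C_1(d,\beta,H)$ such that
\begin{itemize}
\item[(i)] $\sfh^2(\sfp^*,q)\le\Ns/n$ for some $q\in\cQ_K$ with $K\le\Lambda^{C_1}\Ns$;
\item[(ii)] $\sfh^2(\sfp^*,q)\le N_0/n$ for some $q\in\cQ_K^0$ with $K\le\Lambda^{C_1}(1-1/b)^{-D}\Na(b)$.
\end{itemize}
\end{Lem}

The proof is in Appendix~\ref{app:approx}. Part (i) is routine and corresponds to the Hellinger rate of \citet{chae23}. Part (ii) refines the method of matching moments through Carath\'eodory's theorem \citep{gv01,sg20}. That method matches all moments on a single partition. We treat each order on its own partition, which becomes coarser as the order grows. A multivariate form of the classical Abel--Goncharov expansion \citep[see][]{davis63} shows that the errors of the different scales multiply.

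\subsection{Upper bounds for implicit score matching}

Following \citet{jz09}, we keep the density away from zero before taking its logarithm. Let $\rho=(2\pi\smin^2)^{-D/2}e^{-\Lambda}$ and $s_q=\nabla\log(q+\rho)$.

\begin{Def}[reference classes]\label{def}
A smooth field $s:\R^D\to\R^D$ is \emph{regular} if
$\sup|\partial^{\mathbf k}s_l|\le|\mathbf k|!\,(\Lambda^2/\smin)^{|\mathbf k|+1}$ for all coordinates $l$ and multi-indices $\mathbf k$. For $1\le K\le n$ and a large absolute constant $C_0$, put
\begin{gather*}
\cS_K^{\rm poly}=\{s_q:q\in\cQ_K\},\qquad \cS_K^{\rm mix}=\{s_q:q\in\cQ_K^0\},\\
\cS_K^{\rm net}=\big\{s\in\mathsf{NN}(C_0\Lambda,\,C_0K\Lambda^2,\,e^{C_0\Lambda^2}):\ s\text{ is regular}\big\}.
\end{gather*}
\end{Def}

The class $\cS_K^{\rm net}$ is the analogue of the one in \citet{ymp25}, except that its constraints do not involve the unknown $\sfp^*$. The other two classes need no constraints on derivatives. Let $(\cS_K)$ be one of the three families. Define
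\begin{equation}\label{eq:erm}
\hat s_K\in\operatorname*{argmin}_{s\in\cS_K}\frac1n\sum_{i=1}^n\ell(s,Y_i),\qquad
\hat K\in\operatorname*{argmin}_{1\le K\le n}\Big\{\frac1n\sum_{i=1}^n\ell(\hat s_K,Y_i)+\frac{\Lambda^{C_2}K}{n\smin^2}\Big\}.
\end{equation}
The minima exist because the parameter sets are compact. The constant $C_2$ is fixed in \eqref{eq:dev} below. It depends on $(d,\beta)$ for $\cS^{\rm poly}_K$ and is absolute for the other two families.

\begin{Th}[risk of implicit score matching]\label{th:ism}
Let Assumption~\ref{as} hold, and let $\varsigma\in[\smin,\sigma]$ and $b\ge1+1/\Lambda$. Put
\[
K=n\wedge\big\lceil\Lambda^{C_1}(1-1/b)^{-D}N\big\rceil,\qquad
N=\begin{cases}N(b)&\text{for }\cS_K^{\rm poly},\\ \Na(b)&\text{for }\cS_K^{\rm mix}\text{ and }\cS_K^{\rm net}.\end{cases}
\]
For every $\delta\in(0,1)$, with probability at least $1-\delta$, both $\hat s=\hat s_K$ and $\hat s=\hat s_{\hat K}$ satisfy
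\[
\|\nabla^k(\hat s-s^*)\|_{\sfp^*}^2\le\frac{\Lambda^C}{\smin^{2k+2}}\cdot\frac{K+\log(1/\delta)}n\qquad\text{for all }k\ge0 .
\]
\end{Th}

The estimator $\hat s_{\hat K}$ does not use $\varsigma$ or $b$. For $\cS_K^{\rm mix}$ and $\cS_K^{\rm net}$ it does not use $d,\beta,H$ either.

To compare the theorem with \eqref{eq:old}, take $\varsigma=\sigma$ and $b=2D$, so that $(1-1/b)^{-D}\le2$. For each of the three families we get
\begin{equation}\label{eq:new}
\|\nabla^k(\hat s-s^*)\|_{\sfp^*}^2\le\frac{\log(e/\delta)}{n\,\smin^{2k+2}\,\sigma^{d/(\beta\wedge1)}}\cdot\Lambda^C\exp\sqrt{\gamma\log n\log(2D)} .
\end{equation}
The factor after the dot is bounded by one of the same form as the last factor in \eqref{eq:old}. For fixed noise, the leading term improves by $n^{d/(2\beta+d)}$. In general, the sample size condition of \citet{ymp25} implies $(n\smin^{52+4P})^{d/(2\beta+d)}\ge c\,\sigma^{-2d/(\beta\wedge1)}$. Hence the leading term improves by at least $c\,n^{d/(4\beta+2d)}$ wherever their theorem applies.

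\subsection{Minimax lower bounds}

In this subsection $\varsigma=\smin$. Define
\[
\fR_k=\inf_{\hat F}\ \sup_{\sfp^*}\ \E\|\hat F-\nabla^ks^*\|_{\sfp^*}^2 ,
\]
where $\sfp^*$ satisfies Assumption~\ref{as} and $\hat F$ is any tensor field computed from the sample.

\begin{Th}[lower bounds]\label{th:lower}
There is $D_0=D_0(d,\beta)$, equal to $d+2$ when $\beta\ge1$, such that for all $D\ge D_0$, $n\ge C$ and $\smin\in(0,1)$ the quantity $n\smin^{2k+2}\fR_k$ is at least
\begin{itemize}
\item[(i)] $c\lambda^{-4}N(1)$;
\item[(ii)] $\Lambda^{-C}N\big(1\vee cD/\sqrt\lambda\big)$;
\item[(iii)] $c\lambda^{-2}(cE/\log E)^{D-D_0}$, provided that $E=\lambda/D^2\ge C$.
\end{itemize}
\end{Th}

The proof is in Appendix~\ref{app:lower}. Together, the two theorems have the following consequences, derived in Appendix~\ref{app:rest}.

\begin{Cor}[minimax rates]\label{cor}
Let $D\ge D_0$ and $n\ge C$. The following statements hold both for $\fR_k$ and for the maximal risk of $\hat s_{\hat K}$ built from $(\cS_K^{\rm poly})$.
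\begin{itemize}
\item[(i)] If $D$ is fixed, then, up to powers of $\log(n/\smin)$, the risk equals
\[
\smin^{-2k-2}\min\Big\{1,\ \big(n\smin^{d/\beta}\big)^{-\frac{2\beta}{2\beta+d}},\ \big(n\smin^{d/(\beta\wedge1)}\big)^{-1}\Big\}.
\]
\item[(ii)] For all $D$ and $\smin$, the risk equals $\smin^{-2k-2}N(2\vee D/\sqrt\lambda)/n$ up to a factor $\Lambda^Ce^{C\sqrt\lambda}$. If $\log D\ge\sqrt\lambda$, this holds up to a factor $\Lambda^C$.
\item[(iii)] If $\smin$ is fixed and $n,D\to\infty$, the risk equals $n^{-1}e^{(1+o(1))\Psi}$, where
\[
\Psi=\begin{cases}
D\log\big(D^{-2}\log n\big)&\text{if }D=o(\sqrt{\log n}),\\[2pt]
\sqrt{(d/\beta)\log n\,\log\big(D/\sqrt{\log n}\big)}&\text{if }D/\sqrt{\log n}\to\infty\text{ and }D=n^{o(1)}.
\end{cases}
\]
\end{itemize}
The same is true for $(\cS_K^{\rm mix})$ and $(\cS_K^{\rm net})$ if $\beta\le1$, or if $\beta>1$ and $\smin\ge n^{-1/(2\beta+d-2)}$.
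\end{Cor}

For $\beta>1$, the middle term in (i) is the smallest one when $n^{-\beta/d}\le\smin\le n^{-1/(2\beta+d-2)}$. So the exponent $2\beta/(2\beta+d)$ in \eqref{eq:old} is the right one only for polynomially small noise. For $D\asymp\log n$, part (iii) gives $\Psi\sim\sqrt{(\gamma/2)\log n\log\log n}$. For fixed $D$, known $\sigma$ and $k=0$, the last term in (i) is essentially the NPMLE upper bound of \citet{sg20}.

Some gaps remain. We do not optimize the powers of $\Lambda$, so the exact exponent of $n$ is not determined when $D$ is a power of $n$. The factor $e^{C\sqrt\lambda}$ in (ii) is left open, as is the lower bound for $D<D_0$. In the middle noise regime we prove optimality only for $\cS_K^{\rm poly}$. Like \citet{ymp25}, we do not address the computation of \eqref{eq:erm}.

\subsection{Upper bounds for denoising score matching}

The density $\sfp_t^*$ satisfies Assumption~\ref{as} with generator $m_tg^*$, noise level $(m_t^2\sigma^2+\sigma_t^2)^{1/2}$ and lower bound $\sigma_t$. This is true also for noiseless data.

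\begin{Th}[risk of denoising score matching]\label{th:dsm}
Let the data be as in Assumption~\ref{as}, with any $\sigma\in[0,1)$, and let $t>0$. Replace $\ell$ by $\ell_t/2$ in \eqref{eq:erm}, and $\smin$ by $\sigma_t$ everywhere. Then Theorem~\ref{th:ism} holds with $\sfp_t^*$, $s_t^*$ and $(m_t^2\sigma^2+\sigma_t^2)^{1/2}$ in place of $\sfp^*$, $s^*$ and $\sigma$.
\end{Th}

The proof is in Appendix~\ref{app:rest}. For fixed $t$ and $D=n^{o(1)}$, this replaces the rate $n^{-2\beta/(2\beta+d)}$ in Theorem 3.7 of \citet{ymp25} by $n^{-1+o(1)}$. We claim no lower bound here, because the learner observes $X_0$ rather than $X_t$.

\section{Proof of Theorem~\ref{th:ism}}\label{sec:proof}

Steps 1--4 control the empirical loss uniformly over the reference classes. Step 5 bounds the approximation error, and Step 6 concludes. The lemmas of this section are proved in Appendix~\ref{app:supp}.

Divide the data by $\smin$. This multiplies the loss by $\smin^2$ and the squared error of the $k$-th derivative by $\smin^{2k+2}$. Put $R=1/\smin$. In the new units all means have norm at most $2R$, all noise levels lie in $[1,R]$, and $\rho=\phi(0)e^{-\Lambda}$. Regularity now reads $|\partial^{\mathbf k}s_l|\le|\mathbf k|!\Lambda^{2|\mathbf k|+2}$. The density $\sfp=\sfp^*$ and every $q\in\cQ_K$ have the form $\phi*\mu$ for a probability measure $\mu$. We write
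\[
s^\circ=\nabla\log(\sfp+\rho),\qquad \cR(s)=\|s-s^*\|_\sfp^2,\qquad f_s=\ell(s,\cdot)-\ell(s^\circ,\cdot),
\]
and denote by $\sfP$ and $\sfP_n$ the population and the sample mean.

\head{Step 1: smoothness of the candidates.} The constant $\rho$ makes the scores analytic in a complex neighbourhood whose size does not depend on the mixing measure.

\begin{Lem}\label{lem:analytic}
Let $q=\phi*\mu$, $y\in\R^D$ and $z\in\mathbb C^D$.
\begin{itemize}
\item[(i)] If $a\ge1$ and $\|z\|\le1/(8\sqrt a)$, then $|q(y+z)-q(y)|\le\frac12\big(q(y)+\phi(0)e^{-a}\big)$.
\item[(ii)] The map $z\mapsto s_q(y+z)$ is holomorphic for $\|z\|_\infty\le1/(4\Lambda)$, and its coordinates are bounded there by $4\Lambda$. In particular, $s_q$ is regular.
\end{itemize}
\end{Lem}

So $s^\circ$ and all the fields in Definition~\ref{def} are regular. The bias caused by $\rho$ is negligible.

\begin{Lem}\label{lem:floor}
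For every $k\ge0$, $\|\nabla^k(s^\circ-s^*)\|_\sfp^2\le\Lambda^C/n$.
\end{Lem}

\head{Step 2: the Bernstein condition.} We control the divergence term by interpolation with derivatives of high order. This idea, and its proof by Hermite expansion, come from Lemma 3.2 of \citet{ymp25}; see also \citet{ghosh25}. Analyticity allows us to take the order larger than $\log n$, which removes the loss in the exponent.

\begin{Lem}\label{lem:interp}
If $f:\R^D\to\R$ satisfies $\sup|\partial^{\mathbf k}f|\le2|\mathbf k|!\Lambda^{2|\mathbf k|+2}$ for all $\mathbf k$, then for every $k\ge0$
\[
\|\nabla^kf\|_\sfp^2\le\Lambda^C\big(\|f\|_\sfp^2+1/n\big).
\]
\end{Lem}

For regular $s$, apply this to the coordinates of $s-s^\circ$ and use Lemma~\ref{lem:floor}. We get
\begin{equation}\label{eq:der}
\|\nabla^k(s-s^\circ)\|_\sfp^2+\|\nabla^k(s-s^*)\|_\sfp^2\le\Lambda^C\big(\cR(s)+1/n\big).
\end{equation}
Since $f_s=\frac12\langle s-s^\circ,s+s^\circ\rangle+\operatorname{div}(s-s^\circ)$, it follows from \eqref{eq:ibp} and \eqref{eq:der} that
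\begin{equation}\label{eq:bern}
|f_s|\le\Lambda^C,\qquad \sfP f_s=\tfrac12\cR(s)-\tfrac12\cR(s^\circ),\qquad \sfP f_s^2\le\Lambda^C\big(\cR(s)+1/n\big),
\end{equation}
with an absolute constant $C$.

\head{Step 3: finite nets.} Let $\mathcal C=[-\Lambda R,\Lambda R]^D$. Then $\mathbb P(Y_1\notin\mathcal C)\le2De^{-(\Lambda-1)^2/2}\le1/n$. We claim that on $\mathcal C$ the loss is $\exp(\Lambda^C)$-Lipschitz in the parameters of $s\in\cS_K$. For the mixture classes,
\[
\ell(s_q,\cdot)=\frac{\Delta q}{q+\rho}-\frac{\|\nabla q\|^2}{2(q+\rho)^2},\qquad \rho^{-1}\le e^{2\Lambda}.
\]
The partial derivatives of $q$ of order at most two are bounded by $C$. They are $CD$-Lipschitz in each of the at most $CKD$ parameters, and these parameters are bounded by $CR$. This proves the claim for mixtures. For networks, changing all parameters by at most $\eps$ changes $s$ and $\nabla s$ on $\mathcal C$ by at most $\eps\Lambda^CR(CSB)^{2L}$. This follows by induction over the layers, as in Lemma B.1 of \citet{ymp25}, and gives the claim because $s$ is bounded.

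Partition the parameter set into cubes of side $\exp(-\Lambda^C)$, separately for each architecture and sparsity pattern in the network case. Pick one member of $\cS_K$ from each cube that contains one. We obtain at most $\exp(K\Lambda^C)$ fields, and every $s\in\cS_K$ has a representative $s'$ among them with
\begin{equation}\label{eq:net}
|f_s-f_{s'}|\le W:=1/n+\Lambda^C\mathbf 1_{\R^D\setminus\mathcal C},\qquad \sfP W\le\Lambda^C/n .
\end{equation}

\head{Step 4: deviation inequality.} By \eqref{eq:bern}, we can choose $\eta=\Lambda^{-C}$ so that $2\eta|f_s|\le1$, $\eta W\le1$ and $\eta\sfP f_s^2\le(\cR(s)+1/n)/4$ for all regular $s$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
\begin{equation}\label{eq:mgf}
\sfP e^{\pm\eta(f_s-\sfP f_s)}\le e^{\eta(\cR(s)+1/n)/4},\qquad \sfP e^{\eta W}\le e^{2\eta\sfP W}.
\end{equation}
Apply Chernoff's bound to $W$ and to the members of the nets for all $K\le n$, and take a union bound. Passing from $s'$ to $s$ changes $\sfP_nf_s$ by at most $\sfP_nW$. It changes $\sfP f_s$ and $\cR(s)/2$ by at most $\sfP W$. Hence there is $C_2$ such that, with probability at least $1-\delta$,
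\begin{equation}\label{eq:dev}
|(\sfP_n-\sfP)f_s|\le\frac{\cR(s)}4+\Lambda^{C_2}\frac{K+\log(1/\delta)}n\qquad\text{for all }K\le n,\ s\in\cS_K .
\end{equation}
Let $K'\in\{K,\hat K\}$, $\hat s=\hat s_{K'}$ and $s\in\cS_K$. By \eqref{eq:erm}, $\sfP_nf_{\hat s}+\Lambda^{C_2}K'/n\le\sfP_nf_s+\Lambda^{C_2}K/n$. Applying \eqref{eq:dev} to both sides gives
\begin{equation}\label{eq:oracle}
\cR(\hat s)\le3\inf_{s\in\cS_K}\cR(s)+8\Lambda^{C_2}\frac{K+\log(1/\delta)}n .
\end{equation}

\head{Step 5: approximation error.} Let $q\in\cQ_K$ and $f=\log\frac{q+\rho}{\sfp+\rho}$. Then $|f|\le\Lambda+1$ and $\nabla f=s_q-s^\circ$, so Lemma~\ref{lem:interp} applies to $f$. The inequality $|x|\le(2+|x|)|e^{x/2}-1|$ gives
\[
\|f\|_\sfp^2\le(\Lambda+3)^2\int\big(\sqrt{q+\rho}-\sqrt{\sfp+\rho}\big)^2\le(\Lambda+3)^2\,\sfh^2(\sfp,q).
\]
Together with Lemma~\ref{lem:floor}, this yields
\begin{equation}\label{eq:hell}
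\cR(s_q)\le\Lambda^C\big(\sfh^2(\sfp,q)+1/n\big).
\end{equation}
Inequalities of this type go back to \citet{jz09} and \citet{sg20}. For the network class we need one more fact.

\begin{Lem}\label{lem:gelu}
For $K\le n$ and $q\in\cQ_K^0$ there is $s\in\cS_K^{\rm net}$ with $\|s-s_q\|_\sfp^2\le\Lambda^C/n$.
\end{Lem}

\head{Step 6: the final bound.} Take $K$ as in the theorem. If $K=n$, every $q$ satisfies $\sfh^2(\sfp,q)\le2K/n$. If $K<n$, then $\Ns\wedge\Na(b)<n$, which forces $N_0<n$. Lemma~\ref{lem:approx} then provides $q$ with $\sfh^2(\sfp,q)\le K/n$. It lies in $\cQ_K$ for the first family and in $\cQ_K^0$ for the other two. By \eqref{eq:hell} and Lemma~\ref{lem:gelu}, $\inf_{\cS_K}\cR\le\Lambda^CK/n$ in all cases. Substitute this into \eqref{eq:oracle}, apply \eqref{eq:der} to $\hat s$, and return to the original units. \hfill$\square$

\appendix

\section{Proof of Lemma~\ref{lem:approx}}\label{app:approx}

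For a real $M\ge1$, divide $[0,1]^d$ into $\lceil M^{1/d}\rceil^d\le2^dM$ equal cubes. On each cube, let $g_M$ be the Taylor polynomial of $g^*$ of degree $\lfloor\beta\rfloor$ at the centre. Then
\begin{equation}\label{eq:taylor}
\sup\|g^*-g_M\|\le C\sqrt D\,M^{-1/\gamma}.
\end{equation}
For (i), take $M=\Lambda^C\Ns$, so that the right-hand side is at most $\Ns^{-1/\gamma}\le1$. The density $q$ of $g_M(U)+\sigma\xi$ belongs to $\cQ_K$ with $K\le2^dM$. By convexity of $\sfh^2$,
\[
\sfh^2(\sfp^*,q)\le\frac{\sup\|g^*-g_M\|^2}{4\sigma^2}\le\Ns^{-2/\gamma}\varsigma^{-2}=\Ns/n .
\]
For (ii), divide the data by $\sigma$. Put $\theta=g^*/\sigma$, $F(z)=\phi(\cdot-z)$ and $\eps^2=e^{-T}=N_0/n$. We show that all the functions $F(\theta(u))$ are close to one linear space of small dimension.

\head{Step 1: the scales.} Let
\[
\omega=\log b,\qquad x_*=\sqrt{A^2+\gamma T\omega},\qquad J=\max\{j\in\mathbb Z:x_*-j\omega\ge A\}.
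\]
Since $\omega\ge1/(2\Lambda)$, we have $0\le J\le\sqrt{\gamma T/\omega}\le C\Lambda$. For $0\le j\le J$ put
\[
M_j=\Lambda^{C_3}\Na(b)\,b^{-j}\ge\Lambda^{C_3}N_1,\qquad \theta_j=g_{M_j}/\sigma .
\]
If $C_3$ is large enough, \eqref{eq:taylor} gives
\[
\sup\|\theta-\theta_j\|\le\eta_j:=\frac{e^{-(x_*-j\omega)/\gamma}}{100(J+1)} .
\]
The sequence $\eta_j$ is increasing and $\sum_j2\eta_j\le1$. As $x_*-(J+1)\omega<A$, we have $\sum_{j=0}^J(x_*-j\omega)\ge\omega^{-1}\int_A^{x_*}x\,\dd x=\gamma T/2$. Therefore
\begin{equation}\label{eq:prod}
\prod_{j=0}^J\eta_j\le\big(100(J+1)\big)^{-(J+1)}\eps .
\end{equation}

\head{Step 2: the Abel--Goncharov expansion.} Fix $u$ and omit it from the notation. For $t\in[0,1]^{J+1}$ define
\[
z_0=\theta,\qquad v_j=z_j-\theta_j,\qquad z_{j+1}=\theta_j+t_jv_j .
\]
The point $z_{j+1}$ is a convex combination of $\theta,\theta_0,\dots,\theta_j$. Hence $\|z_{j+1}-\theta\|\le\eta_j$ and $\|v_j\|\le2\eta_j$. Applying the identity $\nabla^jF(z_j)=\nabla^jF(\theta_j)+\int_0^1\nabla^{j+1}F(z_{j+1})[v_j]\,\dd t_j$ for $j=0,\dots,J$ in turn, we obtain
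\begin{equation}\label{eq:AG}
F(\theta)=\sum_{j=0}^J\big\langle\nabla^jF(\theta_j),G_j\big\rangle+E_u,
\end{equation}
where $G_0=1$ and
\[
G_j=\int v_0\otimes\dots\otimes v_{j-1}\,\dd t,\qquad E_u=\int\nabla^{J+1}F(z_{J+1})[v_0,\dots,v_J]\,\dd t .
\]
Let $\xi'$ be a standard Gaussian vector. Differentiating $F(z+v)(y)=F(z)(y)\,\E e^{\langle v,\,y-z+\mathrm i\xi'\rangle}$ in $v$ gives
\[
\nabla^{J+1}F(z)[v_0,\dots,v_J]=F(z)\,\Xi,\qquad \Xi(y)=\E\prod_{j=0}^J\langle v_j,\,y-z+\mathrm i\xi'\rangle .
\]
A standard normal variable has $L^r$-norm at most $\sqrt r$. So, by H\"older's inequality, the norm of $\Xi$ in $L^4(F(z))$ is at most $\prod_j4\sqrt{J+1}\,\|v_j\|$. Also $\int F(z)^3/F(\theta)^2=e^{3\|z-\theta\|^2}\le e^3$ for $z=z_{J+1}$. The Cauchy--Schwarz and Minkowski inequalities and \eqref{eq:prod} now yield
\begin{equation}\label{eq:rem}
\Big(\int\frac{E_u^2}{F(\theta(u))}\Big)^{1/2}\le e^{3/4}\prod_{j=0}^J8\sqrt{J+1}\,\eta_j\le\frac\eps4 .
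\end{equation}

\head{Step 3: a space of small dimension.} Fix $j$ and a cube of the $j$-th partition, with centre $u_0$. On this cube $\theta_j(u)=\theta(u_0)+\pi(u-u_0)$, where $\pi$ is a polynomial without constant term. If $\beta\le1$, then $\pi=0$. If $\beta>1$, the cube has side at most $\Lambda^{-C_3/d}\varsigma$ and the coefficients of $\pi$ have norm at most $H\sqrt D/\varsigma$. In both cases, for large $C_3$, we have $\|\pi(\zeta(u-u_0))\|\le1$ for $u$ in the cube and complex $|\zeta|\le e$.

For complex $z$, $\|F(z)\|_{L^1}=e^{\|\operatorname{Im}z\|^2/2}$. Since $\sum_i\|v_i\|\le1$, Cauchy's estimate for $F(z+\sum_i\zeta_iv_i)$ on the unit polydisc gives $\|\nabla^jF(z)[v_0,\dots,v_{j-1}]\|_{L^1}\le e^2$ whenever $\|\operatorname{Im}z\|\le1$. Thus the entire $L^1$-valued function
\[
\zeta\mapsto\big\langle\nabla^jF\big(\theta(u_0)+\pi(\zeta(u-u_0))\big),\,G_j(u)\big\rangle
\]
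is bounded by $e^2$ on $|\zeta|\le e$. Its value at $\zeta=1$ is the $j$-th term of \eqref{eq:AG}. Truncating its power series at degree $m$ changes that value by at most $5e^{-m}$ in $L^1$. The truncated series is a real linear combination of the functions
\[
\partial_x^{\mathbf m}\big[(\partial^{\mathbf k}F)(\theta(u_0)+\pi(x))\big]_{x=0},\qquad |\mathbf k|=j,\quad|\mathbf m|\le m .
\]
These do not depend on $u$, and there are at most $\binom{D+j-1}j(m+1)^d$ of them.

Take $m=\lceil C\Lambda\rceil$ so that $5(J+1)e^{-m}\le1/(16n)\le\eps^2/16$. Let $V$ be the span of the functions above, over all $j$ and all cubes. Then
\[
\dim V\le\Lambda^C\Na(b)\sum_{j\ge0}\binom{D+j-1}jb^{-j}=\Lambda^C\Na(b)(1-1/b)^{-D},
\]
and $F(\theta(u))=f_u+E_u+E_u'$ with $f_u\in V$ and $\|E'_u\|_{L^1}\le\eps^2/16$. The map $u\mapsto f_u$ is bounded and measurable.

\head{Step 4: choosing the atoms.} For a probability measure $\nu$ on $[0,1]^d$, let $\sfp_\nu,f_\nu,E_\nu$ be the $\nu$-averages of $F(\theta(u)),f_u,E_u$. By \eqref{eq:rem} and the Cauchy--Schwarz inequality, $\int E_\nu^2/\sfp_\nu\le\eps^2/16$. We have $(\sqrt x-\sqrt{x'_+})^2\le(x-x')^2/x$ for $x>0$, and $(\sqrt{x_+}-\sqrt{x'_+})^2\le|x-x'|$ for all $x,x'$. Hence
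\[
\sfh\big(\sfp_\nu,(f_\nu)_+\big)\le\sfh\big(\sfp_\nu,(\sfp_\nu-E_\nu)_+\big)+\sfh\big((\sfp_\nu-E_\nu)_+,(f_\nu)_+\big)\le\eps/2 .
\]
The Lebesgue average of $f_u$ lies in the convex hull of $\{f_u\}\subset V$. By Carath\'eodory's theorem it equals $f_\nu$ for some $\nu$ with at most $\dim V+1$ atoms. The last display, applied to this $\nu$ and to Lebesgue measure, gives $\sfh(\sfp^*,\sfp_\nu)\le\eps$. \hfill$\square$

\section{Proofs of the lemmas from Section~\ref{sec:proof}}\label{app:supp}

\subsection{Proof of Lemma~\ref{lem:analytic}}

For real $x$ we have $|\phi(x+z)-\phi(x)|\le\phi(x)\big(e^{\|x\|\|z\|+\|z\|^2/2}-1\big)$. If $\|x\|\le3\sqrt a$, the exponent is at most $3/8+1/128<\log(3/2)$, so the bound is at most $\phi(x)/2$. Otherwise it is at most $\phi(0)e^{-\|x\|^2/4}\le\phi(0)e^{-a}/2$. Integration against $\mu$ proves (i).

Since $D\le\Lambda/20$, the ball $\|z\|\le1/(8\sqrt\Lambda)$ contains the polydisc $\|z\|_\infty\le1/(2\Lambda)$. By (i) with $a=\Lambda$, the function $\log\frac{q(y+z)+\rho}{q(y)+\rho}$ is holomorphic and bounded by one on this polydisc. Cauchy's estimates give (ii). \hfill$\square$

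\subsection{Proof of Lemma~\ref{lem:floor}}

We have $s^\circ-s^*=\nabla f$ with $f=\log(1+\rho/\sfp)$. Fix $y$ and a multi-index with $|\mathbf k|=k+1$, and let $x=\rho/\sfp(y)$.

If $x\le1/8$, Lemma~\ref{lem:analytic}(i) gives $|\sfp(y+z)|\ge7\sfp(y)/16$ for $\|z\|_\infty\le1/(2\Lambda)$. So $|f(y+z)|\le4x$ there, and $|\partial^{\mathbf k}f(y)|\le\Lambda^Cx$.

If $x>1/8$, take $a=\Lambda+(\log 2x)_+$, so that $\phi(0)e^{-a}\le\sfp(y)/2$. Then $|\sfp(y+z)/\sfp(y)-1|\le3/4$ for $\|z\|\le1/(8\sqrt a)$. Hence $|\partial^{\mathbf k}\log\sfp(y)|\le C(aD)^{(k+1)/2}$, while $|\partial^{\mathbf k}\log(\sfp+\rho)|\le\Lambda^C$ by regularity of $s^\circ$.

In both cases $|\partial^{\mathbf k}f(y)|^2\le\Lambda^C\sqrt x$. Thus $\|\nabla^{k+1}f\|_\sfp^2\le\Lambda^C\sqrt\rho\int\sqrt\sfp$. Finally, $\|Y_1\|^2\le2R^2(1+\|\xi\|^2)$, so the Cauchy--Schwarz inequality gives
\[
\rho\Big(\int\sqrt\sfp\Big)^2\le\rho\,(8\pi R^2)^{D/2}\,\E e^{\|Y_1\|^2/(8R^2)}\le e^{-\Lambda}(4R)^D\le n^{-2}.
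\]
\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:interp}}

Let $h$ be a function of one variable with bounded derivatives, and let $c_r$ be its coefficients in the orthonormal Hermite basis. Then $\|h^{(m)}\|_\phi^2=\sum_rr(r-1)\cdots(r-m+1)c_r^2$. For $M\ge2m$, splitting the sum $\sum_rrc_r^2$ at $r=M$ gives
\[
\|h'\|_\phi^2\le M\|h\|_\phi^2+(2/M)^{m-1}\|h^{(m)}\|_\phi^2 .
\]
Integrating over the other coordinates and over the mixing measure, we obtain the same inequality for any partial derivative $\partial_i$ and the weight $\sfp$.

Apply it to $h=\partial^{\mathbf k}f$ with $|\mathbf k|<k$, $m=\lceil\Lambda\rceil+k+2$ and $M=2e(2m\Lambda^2)^4$. By assumption,
\[
|\partial_i^mh|\le(2m\Lambda^2)^{m+|\mathbf k|+1}\le(2m\Lambda^2)^{2(m-1)} .
\]
So $\|\partial_ih\|_\sfp^2\le M\|h\|_\sfp^2+e^{1-m}\le\Lambda^C\|h\|_\sfp^2+1/n$. Iterate $k$ times and sum over the $D^k$ entries of $\nabla^kf$. \hfill$\square$

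\subsection{Proof of Lemma~\ref{lem:gelu}}

Let $q=\sum_jw_j\phi_\tau(\cdot-\theta_j)$, $R'=\Lambda R$ and
\[
\Omega=\big\{y+z:\ y\in[-3R',3R']^D,\ z\in\mathbb C^D,\ \|z\|_\infty\le1/(4\Lambda)\big\}.
\]
We approximate $s_q$ on this complex set, so that Cauchy's estimates control all derivatives.

\head{Step 1: an arithmetic circuit.} For $\zeta\in\Omega$ put $x_j=\sum_l(\zeta_l-\theta_{jl})^2/(2\tau^2)$. Then
\[
s_q(\zeta)=\frac1{Q(\zeta)}\sum_jw_j\tau^{-D-2}e^{-x_j}(\theta_j-\zeta),\qquad Q(\zeta)=e^{-\Lambda}+\sum_jw_j\tau^{-D}e^{-x_j}.
\]
Here $\operatorname{Re}x_j\ge-1$ and $|x_j|\le e^\Lambda$. For real $y$, $Q(y)\in[e^{-\Lambda},2]$, and Lemma~\ref{lem:analytic} gives $|Q(y+z)-Q(y)|\le Q(y)/2$. Hence $|1-Q/2|\le1-e^{-\Lambda}/4$ on $\Omega$. With $m=\lceil C\Lambda\rceil$, make the replacements
\[
e^{-x_j}\ \to\ (1-2^{-m}x_j)^{2^m},\qquad
\frac1Q\ \to\ \frac12\prod_{i=0}^{m-1}\Big(1+(1-Q/2)^{2^i}\Big)=\frac{1-(1-Q/2)^{2^m}}Q .
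\]
The first has error at most $C2^{-m}e^{2\Lambda}$, so the perturbed $Q$ still satisfies $|1-Q/2|\le1-e^{-\Lambda}/8$. For large $C$, the total error in each coordinate of $s_q$ is therefore at most $e^{-\Lambda}$ on $\Omega$.

Products reduce to squares by polarization. The result is a circuit of $O(\Lambda)$ layers, each an affine map or a collection of squarings, with $O(K\Lambda^2)$ non-zero coefficients. The coefficients and all intermediate values on $\Omega$ are bounded by $e^{C\Lambda}$.

\head{Step 2: passing to GELU.} We have $\gelu(x)-\gelu(-x)=x$ and, for complex $x$ with $|tx|\le1$,
\[
\sqrt{\pi/2}\;t^{-2}\big(\gelu(tx)+\gelu(-tx)\big)=x^2+O(t^2|x|^4).
\]
Use the first identity to carry values through a layer and the second for each squaring. Every layer of the circuit is $e^{C\Lambda}$-Lipschitz within unit distance of its exact inputs. So $t=e^{-C\Lambda^2}$ gives a network $\tilde s$ whose coordinates are within $2e^{-\Lambda}$ of those of $s_q$ on $\Omega$.

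\head{Step 3: global bounds.} Let $\chi(x)=\gelu(x+2R')-\gelu(x-2R')-2R'$. Since $|\gelu(x)-x_+|\le\phi(x)$, the function $\chi$ maps $\R$ into $[-3R',3R']$, and $|\chi(x)-x|\le e^{-\Lambda}$ on $[-R',R']$. On $\R$ we have $\gelu'\in[-1/4,5/4]$, and $|\gelu''|\le1$ on the strip $|\operatorname{Im}x|\le\Lambda^{-2}$. Hence $|\chi'|\le2$ on that strip.

Let $s$ be the composition of $\tilde s$ with $\chi$, applied to each input coordinate. The polydisc of radius $\Lambda^{-2}$ around any real point is mapped by $\chi$ into $\Omega$. By Lemma~\ref{lem:analytic}(ii), the coordinates of $s$ are bounded on it by $4\Lambda+1\le\Lambda^2$. So $s$ is regular. For large $C_0$ it belongs to $\cS_K^{\rm net}$, since returning to the original units multiplies the weights by at most $R$. Finally, $\|s-s_q\|\le\Lambda^Ce^{-\Lambda}$ on $\mathcal C$, and $\|s-s_q\|\le\Lambda^C$ on the complement, which has probability at most $1/n$. \hfill$\square$

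\section{Proof of Theorem~\ref{th:lower}}\label{app:lower}

Take $\sigma=\smin$. We use three standard facts.
\begin{itemize}
\item \citep[Theorems 2.2 and 2.5]{tsy09} Suppose that $M\ge2$ hypotheses are $\eps$-separated in a pseudometric and that the Kullback--Leibler divergences between their sample laws are at most $(\log M)/16$. Then the minimax squared risk is at least $c\eps^2$.
\item \citep[Lemma 2.9]{tsy09} For $N\ge8$, the cube $\{0,1\}^N$ contains $2^{N/8}\ge e^{N/12}$ points at mutual Hamming distance at least $N/8$.
\item \citep{assouad83} For $\beta<1$ there are $d_0=d_0(d,\beta)$ and a map $\Theta:[0,1]^d\to\R^{d_0}$ with $c\|u-u'\|^\beta\le\|\Theta(u)-\Theta(u')\|\le C\|u-u'\|^\beta$.
\end{itemize}
For $\beta\ge1$ let $d_0=d$ and let $\Theta$ be the identity. Put $D_0=d_0+2$. Call a map on $[0,1]^d$ \emph{small} if it lies in the H\"older ball of radius $H$ and its norm never exceeds $1/2$. The concatenation of three small maps is an admissible generator.

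The following lemma reduces the problem to one about conditional expectations.

\begin{Lem}\label{lem:reduction}
Let $n\ge C$ and $D\ge D_0$. Then $\sigma^{2k+2}\fR_k\ge c/n$. Suppose further that $g^\circ:[0,1]^d\to\R^{D-2}$ is small and invariant under $u_1\mapsto1-u_1$, and let $Z=g^\circ(U)/\sigma+\xi$. Let $\cV$ be a finite set of at least $e^{N/12}$ functions $v$ that vanish for $u_1\ge1/4$, with $|v|\le1/\lambda$ and $\sigma v$ small. If $\|\E[v(U)-v'(U)\mid Z]\|_2\ge\Delta$ for all distinct $v,v'\in\cV$, then
\begin{equation}\label{eq:red}
\sigma^{2k+2}\fR_k\ge c\lambda^{-2}\big(\Delta^2\wedge N/n\big).
\end{equation}
\end{Lem}

We prove it in Appendix~\ref{app:reduction}, and first construct $g^\circ$ and $\cV$.

\head{Step 1: a tree of cubes.} Fix a small constant $c_1\le1$ and integers $M,a,\nu\ge1$ and $m\ge0$ such that
\[
M\le1\vee c_1N_1,\qquad ma\le D-D_0 .
\]
Put $b=a\nu$ and $N=Mb^m$. For any integer $B\ge1$, a cube of side $h$ contains $B$ cubes of side $h/(4B^{1/d})$ whose concentric doubles lie in it and have disjoint interiors. In this way choose $M$ cubes of level $0$ in $[0,1/4]^d$. For $i=1,\dots,m$, choose $b$ children of level $i$ in each cube of level $i-1$. The cubes of level $i$ have side
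\[
h_i=\tfrac1{16}M^{-1/d}(4^db)^{-i/d}.
\]
Label the children of each cube by the $b$ vectors $\kappa=(j/\nu)\mathbf e_l\in\R^a$, where $1\le j\le\nu$ and $1\le l\le a$. Call the $N$ cubes of level $m$ leaves. A leaf is determined by its ancestor $Q_0$ of level $0$ and by the labels $\boldsymbol\kappa=(\kappa_1,\dots,\kappa_m)$ along its branch.

Let $\psi_Q$ be a rescaled copy of a fixed smooth function with values in $[0,1]$, equal to one on $Q$ and supported inside the double of $Q$. With a small constant $c$, define
\begin{gather*}
r_i=\frac c\lambda\Big(1\wedge\frac{N_0}M\Big)^{1/\gamma}(4^db)^{-i/\gamma},\qquad
g_0(u)=c\,\Theta\big(u_1(1-u_1),u_2,\dots,u_d\big),\\
g_i=\sigma r_i\sum_{Q\text{ of level }i}\kappa_Q\psi_Q\quad(1\le i\le m).
\end{gather*}
The last formula is used for $u_1\le1/2$ and extended by reflection. Let $g^\circ=(g_0,g_1,\dots,g_m)$, padded with zeros. The bumps of each level have disjoint supports, $\sigma r_i\le16^\beta c\,h_i^\beta$, and $r_i$ decays geometrically. So $g^\circ$ is small. For the same reasons, the functions
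\[
v_\alpha=r_m\sum_{\text{leaves }Q}\alpha_Q\,\psi_{Q/2},\qquad\alpha\in\{0,1\}^N,
\]
meet the size and support conditions of Lemma~\ref{lem:reduction}. Here $Q/2$ is the concentric cube of half the side. For $N\ge8$, let $\cV$ consist of the $v_\alpha$ with $\alpha$ in the separated subset of $\{0,1\}^N$ recalled above.

\head{Step 2: separation.} Write $Z_0,\dots,Z_m$ for the blocks of $Z$. They are independent given $U$. The images of the level $0$ cubes under $g_0/\sigma$ are at mutual distance at least $c\,h_0^{\beta\wedge1}/\sigma$. If $M\ge2$ and $c_1$ is small, this exceeds a large constant. So the rule $\hat Q(Z_0)$ that selects the nearest image satisfies $\mathbb P(\hat Q=Q_0\mid U=u)\ge3/4$ for all $u\in Q_0$. For $M=1$ this is trivial.

For a label $\kappa=(j/\nu)\mathbf e_l$, let $\mathcal L_j$ be the Lagrange polynomial for the nodes $0,1/\nu,\dots,1$ that equals one at $j/\nu$. Put
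\[
S_{i,\kappa}=\E\big[\mathcal L_j\big((Z_{i,l}+\mathrm i\xi')/r_i\big)\,\big|\,Z\big],
\]
where $\xi'$ is an independent standard normal variable. This statistic is real. Adding a rotation-invariant complex Gaussian variable to the argument does not change the mean of a polynomial. Hence, for $u$ in a cube $Q$ of level $i$,
\[
\E[S_{i,\kappa}\mid U=u]=\mathbf 1\{\kappa_Q=\kappa\}.
\]
Moreover, $|\mathcal L_j(z)|\le\nu^\nu(1+|z|)^\nu$. For every $u$ this gives
\[
\E[S_{i,\kappa}^2\mid U=u]^{1/2}\le(\nu/r_i)^\nu(2+2\sqrt{2\nu})^\nu\le(5\nu^2/r_i)^\nu .
\]
For distinct $v_\alpha,v_{\alpha'}\in\cV$, consider the function of $Z$
\[
S=\sum_{\boldsymbol\kappa}(\alpha-\alpha')_{(\hat Q,\boldsymbol\kappa)}\prod_{i=1}^mS_{i,\kappa_i},\qquad \|S\|_2\le b^m\prod_{i=1}^m(5\nu^2/r_i)^\nu .
\]
If $u$ lies in the leaf $Q=(Q_0,\boldsymbol\kappa)$, then $\E[S\mid U=u]=\E[(\alpha-\alpha')_{(\hat Q,\boldsymbol\kappa)}\mid U=u]$. So $(\alpha_Q-\alpha'_Q)\E[S\mid U=u]\ge|\alpha_Q-\alpha'_Q|/2$, and
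\[
\E\big[(v_\alpha-v_{\alpha'})(U)\,S\big]\ge\frac{r_m}2\cdot\frac N8\Big(\frac{h_m}2\Big)^d=c\,r_m4^{-dm}.
\]
By the Cauchy--Schwarz inequality, \eqref{eq:red} holds with
\begin{equation}\label{eq:Delta}
\Delta=c\,r_m(4^db)^{-m}\prod_{i=1}^m\Big(\frac{r_i}{5\nu^2}\Big)^\nu .
\end{equation}
For $N<8$, \eqref{eq:red} follows from the bound $c/n$. It remains to choose the parameters.

\head{Step 3: proof of (i).} Take $m=0$, and let $M$ be the integer part of $1\vee c_1N(1)$. Then $M\le n$. Also $M\le\Ns$, which means that $(N_0/M)^{2/\gamma}\ge M/n$. So $\Delta^2\ge c\lambda^{-2}M/n$, and \eqref{eq:red} gives (i).

\head{Step 4: proof of (ii).} Take $\nu=1$. Let $a=b$ be the integer part of $(D-D_0)/\sqrt{\gamma\lambda}$, and $M$ the integer part of $1\vee c_1N_1$. If $b\le4^d$, then $D\le C\sqrt\lambda$ and (ii) follows from (i). Otherwise $b/4^d\ge1\vee cD/\sqrt\lambda$. Put
\[
\omega=\log(4^db),\qquad x_i=A+i\omega,\qquad x_*=\sqrt{A^2+\gamma T\omega},\qquad m_0=\big\lceil C_4(1+\omega^{-1}\log\lambda)\big\rceil,
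\]
and let $m$ be the largest integer with $x_{m+m_0}\le x_*$. Then $m\le\sqrt{\gamma T/\omega}\le\sqrt{\gamma\lambda}$, so $ma\le D-D_0$.

We first count the leaves. Let $f(x)=\sqrt{A^2+\gamma Tx}-A$ and $t=\omega^{-1}\log b\le1$. Both $f(x)$ and $f(x)/\sqrt x$ are non-decreasing, and $t^2\omega\ge2\log b-\omega=\log(b/4^d)$. Hence $tf(\omega)\ge f(t^2\omega)\ge f(\log(b/4^d))$. Also $m\log b\ge tf(\omega)-(m_0+1)\log b\ge tf(\omega)-C\log\Lambda$. Therefore
\begin{equation}\label{eq:count}
N_1b^m\ge\Lambda^{-C}\Na(b/4^d).
\end{equation}
If $m\le0$, this shows that $N(b/4^d)\le\Lambda^CN(1)$, and (ii) again follows from (i).

Let $m\ge1$. Then $T>0$, $N/n\le e^{x_m-T}$ and $r_i\ge c\lambda^{-1}e^{-x_i/\gamma}$. Since $m\le x_m/\omega$, \eqref{eq:Delta} gives
\[
\log\frac N{n\Delta^2}\le-T+\frac2\gamma\sum_{i=1}^mx_i+Cx_m\big(1+\omega^{-1}\log\lambda\big),
\]
where $C$ does not depend on $C_4$. On the other hand,
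\[
T=\frac2{\gamma\omega}\int_A^{x_*}x\,\dd x\ge\frac2\gamma\sum_{i=0}^{m+m_0-1}x_i\ge\frac2\gamma\sum_{i=1}^mx_i+\frac2\gamma(m_0-1)x_m .
\]
So $\Delta^2\ge N/n$ if $C_4$ is large. Now \eqref{eq:red} and \eqref{eq:count} prove (ii).

\head{Step 5: proof of (iii).} Take $M=a=1$ and $m=D-D_0$, and let $\nu\ge1$ be the integer part of $c_2E/\log E$. Since $\log\lambda=\log E+2\log D\le3D\log E$, we have $\log(5\nu^2/r_i)\le CD\log E$ for all $i\le m$. Hence $\log(N/\Delta^2)\le C\nu D^2\log E\le\lambda$ if $c_2$ is small. So $\Delta^2\ge N/n$ with $N=\nu^{D-D_0}$, and \eqref{eq:red} gives (iii). \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:reduction}}\label{app:reduction}

\head{Step 1: one metric controls both the divergence and the loss.} Fix a small function $w:[0,1]^d\to[0,w_0]$ that vanishes for $u_1\le1/4$ and equals a constant $w_0>0$ for $u_1\ge1/2$. Use the generators $(g^\circ,\sigma v,\sigma w)$ and divide the data by $\sigma$, which accounts for the factor $\sigma^{2k+2}$. If $\sfp^\circ$ is the density of $Z$, one observation has density
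\[
\sfp_v(z,x,t)=\sfp^\circ(z)\phi(x)\phi(t)L_v(z,x,t),\qquad L_v=\E\big[e^{vx-v^2/2+wt-w^2/2}\,\big|\,Z=z\big],
\]
where $v$ and $w$ are evaluated at $U$. Since $vw=v'w=0$, the difference $\Gamma=L_v-L_{v'}$ does not depend on $t$. Its Hermite expansion in $x$ gives
\begin{equation}\label{eq:metric}
\sfd^2(v,v'):=\int\Gamma^2\,\sfp^\circ(z)\phi(x)\,\dd z\,\dd x=\sum_{j\ge1}\frac1{j!}\big\|\E[v^j-v'^j\mid Z]\big\|_2^2 .
\end{equation}
We have $|\Gamma|\le e^{|x|}$ and $L_v\ge ce^{-|x|/\lambda-|t|}$. So the region $|x|>\lambda$ contributes at most $Cn^{-2}$ to \eqref{eq:metric} and to the $\chi^2$-divergence. It follows that
\begin{equation}\label{eq:KL}
\mathrm{KL}(\sfp_v\|\sfp_{v'})\le\chi^2(\sfp_v\|\sfp_{v'})\le C\sfd^2(v,v')+Cn^{-2}.
\end{equation}

By the symmetry of $g^\circ$, $\mathbb P(w=w_0\mid Z)\ge1/2$. Hence, for $|x|\le\lambda$ and $t\ge0$, we have $L_v\ge ce^{w_0t}$ and $L_v(z,x,0)\le e$. Fix such $(z,x)$. The function $G(t)=\log(\sfp_v/\sfp_{v'})(z,x,t)$ then satisfies
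\[
|G(0)|\ge|\Gamma|/e,\qquad |G(t)|\le C|\Gamma|e^{-w_0t}.
\]
For a large constant $t_0$, the $(k+1)$-th forward difference of $G$ at zero with step $t_0$ has modulus at least $|\Gamma|/(2e)$. This difference is an integral of $G^{(k+1)}$ against a bounded kernel on $[0,(k+1)t_0]$. So $\int_0^{(k+1)t_0}|G^{(k+1)}|^2\,\dd t\ge c\Gamma^2$.

Let $\mu$ be the measure with density $\sfp^\circ(z)\phi(x)$ on $\{|x|\le\lambda,\ 0\le t\le(k+1)t_0\}$. Every $\sfp_v$ dominates $c\mu$, and
\begin{equation}\label{eq:sep}
\big\|\partial_t^{k+1}\log\sfp_v-\partial_t^{k+1}\log\sfp_{v'}\big\|_{L^2(\mu)}^2\ge c\,\sfd^2(v,v')-Cn^{-2}.
\end{equation}
The function $\partial_t^{k+1}\log\sfp_v$ is an entry of $\nabla^ks^*$. It therefore suffices to bound from below the risk of estimating it in $L^2(\mu)$.

In particular, take $g^\circ=0$, $v=0$ and $v'=cn^{-1/2}\psi$, where $\psi\ge0$ is a fixed bump supported in $\{u_1<1/4\}$. Then $\sfd^2(v,v')$ is of order $c^2/n$. These two hypotheses give $\sigma^{2k+2}\fR_k\ge c/n$.

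\head{Step 2: a local packing.} Let $\eps^2=c_3\lambda^{-2}(\Delta^2\wedge N/n)$ with a small constant $c_3$. By the bound just proved we may assume that $\eps^2\ge1/n$. We need many hypotheses at mutual distance of order $\eps$. To find them, we adapt the pigeonhole passage from global to local entropy \citep[see][]{yb99}. We keep the radius fixed and shrink the hypotheses instead.

For $0\le i\le I=\lceil\lambda^2\rceil$ put $\sfd_i(v,v')=\sfd(e^{-i/\lambda}v,e^{-i/\lambda}v')$. The terms of \eqref{eq:metric} with $j>\lambda$ sum to at most $n^{-2}$. Each of the other terms changes by a factor of at most $e^2$ from one value of $i$ to the next. Thus
\[
\sfd_i\le e\,\sfd_{i+1}+1/n .
\]
Let $\mathcal N_i$ be the least number of sets of $\sfd_i$-diameter at most $\eps$ that cover $\cV$. The first term of \eqref{eq:metric} shows that $\mathcal N_0=|\cV|$. Also $\mathcal N_I=1$, since $\sfd_I\le1/n$. So, for some $i$,
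\[
\mathcal N_i/\mathcal N_{i+1}\ge|\cV|^{1/I}\ge e^{N/(24\lambda^2)} .
\]
Consider an optimal cover for $\sfd_{i+1}$. One of its sets cannot be covered by fewer than $e^{N/(24\lambda^2)}$ sets of $\sfd_i$-diameter at most $\eps$. Its own $\sfd_i$-diameter is at most $4\eps$. A maximal $\eps/2$-separated subset $\cV'$ of it therefore satisfies
\[
\log|\cV'|\ge\frac N{24\lambda^2},\qquad \eps/2\le\sfd_i(v,v')\le4\eps\quad\text{for distinct }v,v'\in\cV' .
\]
Use the hypotheses $e^{-i/\lambda}v$, $v\in\cV'$. By \eqref{eq:KL}, the divergences between their sample laws are at most $Cn\eps^2\le Cc_3N/\lambda^2$. For small $c_3$ this is at most $(\log|\cV'|)/16$. By \eqref{eq:sep}, the hypotheses are $c\eps$-separated. The risk is thus at least $c\eps^2$. \hfill$\square$

\section{Proofs of Corollary~\ref{cor} and Theorem~\ref{th:dsm}}\label{app:rest}

\subsection{Proof of Corollary~\ref{cor}}

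Integrating the tail bound of Theorem~\ref{th:ism} shows that, for every $b\ge1+1/\Lambda$, the maximal risk of $\hat s_{\hat K}$ is at most
\[
\Lambda^C\smin^{-2k-2}(1-1/b)^{-D}N(b)/n .
\]
For $b\ge b'\ge1$, the definition of $\Na$ gives
\begin{equation}\label{eq:ratio}
\log\frac{N(b)}{N(b')}\le\sqrt{\gamma\lambda}\,\big(\sqrt{\log b}-\sqrt{\log b'}\big).
\end{equation}

(i) Take $b=1+1/\Lambda$. Then $(1-1/b)^{-D}=(1+\Lambda)^D$ and $N(b)\le CN(1)$. Theorem~\ref{th:lower}(i) gives the lower bound, and $N(1)/n$ is the stated minimum.

(ii) Take $b=2\vee D/\sqrt\lambda$ and $b'=1\vee cD/\sqrt\lambda$. Then $(1-1/b)^{-D}\le e^{2\sqrt\lambda}$, and the right-hand side of \eqref{eq:ratio} is at most $C\sqrt\lambda$. If $\log D\ge\sqrt\lambda$, take $b=2D$ instead. The right-hand side of \eqref{eq:ratio} is then at most $C\lambda^{1/4}\log\lambda\le C\log\Lambda$. In both cases Theorem~\ref{th:lower}(ii) gives the lower bound.

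(iii) In the second case, $\log N(D/\sqrt\lambda)\sim\Psi$ and $\sqrt\lambda+\log\Lambda=o(\Psi)$, so the claim follows from (ii). In the first case, $E=\lambda/D^2\to\infty$ and $\log\Lambda\le C(\log E+\log D)=o(\Psi)$. Take $b=1+1/E$. Then $(1-1/b)^{-D}N(b)\le N_1(1+E)^De^{\sqrt\gamma D}=e^{(1+o(1))\Psi}$. Theorem~\ref{th:lower}(iii) gives the matching lower bound.

For the other two families, it suffices to show that $n\wedge\Na(b)\le b^CN(b)$, because all the values of $b$ used above are at most $2D$. This is clear if $n\le N_0$, since then $N(b)=n$. Otherwise the stated condition on $\beta$ and $\smin$ gives $N_1\le\Ns$, that is, $A\le x:=\log(\Ns/N_0)=\gamma T/(2+\gamma)$. Hence
\[
\sqrt{A^2+\gamma T\log b}\le\sqrt{x^2+(2+\gamma)x\log b}\le x+(1+\gamma/2)\log b,
\]
and $\Na(b)\le b^{1+\gamma/2}\Ns$. \hfill$\square$

\subsection{Proof of Theorem~\ref{th:dsm}}

For regular $s$, Gaussian integration by parts gives
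\[
\tfrac12\ell_t(s,x)=\E[\ell(s,X_t)\mid X_0=x]+D/(2\sigma_t^2).
\]
Repeat Section~\ref{sec:proof} with $\sfp=\sfp_t^*$. The sample enters only in Step 4, where $f_s$ and $W$ are now replaced by $\E[f_s(X_t)\mid X_0]$ and $\E[W(X_t)\mid X_0]$. Conditional expectation preserves their means and the inequality \eqref{eq:net}. By Jensen's inequality it also preserves \eqref{eq:mgf}. Hence \eqref{eq:dev} and \eqref{eq:oracle} remain true, and the other steps are unchanged. \hfill$\square$

\end{document}
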